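# Irreducible representations of the finite unitary groups which remain irreducible in characteristic 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** A basic problem about a finite group is to decide which of its complex irreducible characters reduce to irreducible Brauer characters at a given prime. We solve this problem at the prime 2 for the groups $\mathrm{GU}_n(q)$ and $\mathrm{SU}_n(q)$ with $q$ odd. In particular, every cuspidal character of $\mathrm{GU}_n(q)$ is irreducible modulo 2. The classification also holds at an odd prime $\ell$ dividing $q+1$, provided the $\ell$-part of $q+1$ is at least $n$. The proof uses virtual projective characters and symmetric functions to bound a cuspidal constituent from two opposite sides, together with Harish-Chandra restriction and a comparison of degrees.

## 1 Introduction

Given a finite group and a prime $\ell$, one would like to list the ordinary irreducible characters whose $\ell$-modular reductions are irreducible. In non-defining characteristic this was done for $\mathrm{GL}_n(q)$ by James and Mathas [JM], and for $\mathrm{SL}_n(q)$ by Kleshchev and Tiep [KT]. Both results rest on the $q$-Schur algebra. For unitary groups the theory of $q$-Schur algebras gives the full decomposition matrix at the so-called linear primes, and 2 is not one of these. Here we give the list for unitary groups when $\ell=2$.

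Geck [G] proved that the decomposition matrix of $\mathrm{GU}_n(q)$ is unitriangular and that its cuspidal unipotent characters remain irreducible. Dudas and Malle [DM2] extended the second statement to other groups of Lie type. The work closest to ours is their paper [DM1]. They show there that the smallest unipotent character in each Harish-Chandra series of a unitary group remains irreducible. For $\ell>n$ dividing $q+1$, they also apply Deligne–Lusztig theory to particular non-unipotent cuspidal characters in order to compute decomposition numbers.

Most of our work concerns the non-unipotent characters in unipotent blocks. Their reductions correspond to products of Schur functions, and they behave quite differently from their analogues for $\mathrm{GL}_n(q)$. There a product of two non-constant Schur functions is never irreducible. For $\mathrm{GU}_n(q)$ we find irreducible products with arbitrarily many factors.

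Our strategy is adapted from Fayers's treatment [F] of the double covers of the symmetric groups. Each character has a distinguished modular constituent, so one can prove reducibility by comparing two characters which share it. Maximal restriction reduces irreducibility to a basic family of cases. In those cases one expresses virtual projective characters through symmetric functions and plays two opposite triangularity properties against each other. In [F] the basic cases lie in Rouquier blocks, and the second triangularity comes from conjugating partitions. Here the basic cases are the cuspidal characters, and the second triangularity comes from the Bruhat order. The two bounds meet because of the correspondence between 4-bar-cores and 2-cores, which also governs the blocks in [F].

Section 2 collects the results we quote, and Section 3 states the main theorem. In Section 4 we reduce to a class of characters which we call elementary. Section 5 contains the central argument, which bounds the cuspidal constituents of an elementary character. In Section 6 we finish the proof and pass to $\mathrm{SU}_n(q)$. Section 7 describes what remains open, and Section 8 is an index of notation.

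## 2 Background

*Throughout the paper $G_n=\mathrm{GU}_n(q)$, $\ell$ is a prime dividing $q+1$, and $k$ is an algebraically closed field of characteristic $\ell$.* We write $\bar\chi$ for the $\ell$-modular reduction of a character $\chi$, and we identify simple modules with their Brauer characters.

### 2.1 Partitions

We write $\lambda'$ for the conjugate of a partition $\lambda$, $\operatorname{len}(\lambda)$ for its number of non-zero parts, and $\trianglerighteq$ for the dominance order. The sum $\lambda+\mu$ is taken part by part, and $\lambda\sqcup\mu$ has the parts of $\lambda$ and $\mu$ together. Let
$$c_j(\lambda)=\lambda'_1+\dots+\lambda'_j .$$
If $\nu\trianglerighteq\mu$, then $c_j(\nu)\le c_j(\mu)$ for all $j\geq0$.

The 2-cores are the staircases $\delta_t=(t,t-1,\dots,1)$. The diagonal hook lengths of $\delta_t$ form the 4-bar-core $\tau_t=(2t-1,2t-5,\dots)$. We set $\delta_t=\tau_t=\varnothing$ for $t\le0$.

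For any $\lambda$, let $\operatorname{quo}(\lambda)$ be the union of the two components of its 2-quotient.

**Lemma 2.1.** *Suppose $t\ge0$, and $\alpha,\pi$ are partitions with $\alpha\neq\varnothing$.*

1. *The partition $\delta_t+2\alpha$ has 2-core $\delta_t$, and $\operatorname{quo}(\delta_t+2\alpha)=\alpha$. One component of its 2-quotient is empty if and only if $\operatorname{len}(\alpha)\le t+1$.*
2. *If $\lambda$ has 2-core $\delta_t$ and $\operatorname{quo}(\lambda)=\alpha$, then $\lambda\trianglelefteq\delta_t+2\alpha$.*
3. *We have $(\delta_t+2\alpha)\sqcup\pi\trianglelefteq(\delta_t\sqcup\pi)+2\alpha$. If equality holds and $\operatorname{len}(\alpha)\le t+1$, then $\operatorname{len}(\alpha)\le t-\pi_1+1$.*

*Proof.* The beta-numbers of $\delta_t+2\alpha$ are obtained by adding $2\alpha_i$ to the $i$th largest beta-number of $\delta_t$. The $t+1$ largest beta-numbers of $\delta_t$ have the same parity, and the next has the opposite parity. This gives (1).

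The sum of two decreasing sequences majorises the sum of any rearrangements of them. Applied to beta-numbers this gives (2), and applied to parts it gives the inequality in (3).

If equality holds in (3), comparing sums of squares gives $\sum_i\alpha_i(\delta_t)_i=\sum_i\alpha_i(\delta_t\sqcup\pi)_i$. So $(\delta_t\sqcup\pi)_r=t-r+1$ for $r=\operatorname{len}(\alpha)$. The first $r-1$ parts of $\delta_t$ exceed $t-r+1$, so no part of $\pi$ does. ∎

### 2.2 Symmetric functions

We follow [M], working in the ring $\mathrm{Sym}$ of symmetric functions over $\mathbb Q$. It has Schur functions $s_\lambda$, power sums $p_\sigma$, the involution $\omega$ and the usual inner product. Plethysm is written $\circ$. Put $\Gamma=\mathbb Q[p_1,p_3,p_5,\dots]$.

For homogeneous $f\ne0$, let $\operatorname{lead}(f)$ be the partition $\nu$ such that $s_\nu$ occurs in $f$ and $\nu'$ is lexicographically as large as possible. Then $\nu'$ is the exponent of the leading monomial of $\omega f$, so
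$$\operatorname{lead}(fg)=\operatorname{lead}(f)\sqcup\operatorname{lead}(g).$$

**Lemma 2.2.** *If $0\neq f\in\Gamma$ is homogeneous, then the non-empty columns of $\operatorname{lead}(f)$ have distinct lengths.*

*Proof.* The Schur $P$-functions $P_\sigma$, for $\sigma$ with distinct parts, form a basis of $\Gamma$. Each is fixed by $\omega$ and has leading monomial $x^\sigma$ [M, III.8]. ∎

### 2.3 Irreducible characters

The map $x\mapsto x^{-q}$ permutes $\overline{\mathbb F}_q^{\times}$, and by an *orbit* we mean an orbit of this map. A *label* for $G_n$ is a partition-valued function $\boldsymbol\lambda$ on $\overline{\mathbb F}_q^{\times}$ which is constant on orbits and satisfies $\sum_x|\boldsymbol\lambda(x)|=n$. The irreducible characters $\chi_{\boldsymbol\lambda}$ of $G_n$ are indexed by labels [LS, FS]. The unipotent character $\chi_\lambda$ has $\boldsymbol\lambda(1)=\lambda$, and $\chi_{(n)}$ is trivial. The degrees are
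$$\chi_{\boldsymbol\lambda}(1)=\prod_{i=1}^n\big(q^i-(-1)^i\big)\prod_X\frac{q^{|X|\sum_i(i-1)\boldsymbol\lambda(X)_i}}{\prod_h\big|(-q)^{|X|h}-1\big|},\tag{1}$$
where $X$ runs over orbits and $h$ over the hook lengths of $\boldsymbol\lambda(X)$. The character is cuspidal exactly when every orbit in the support of $\boldsymbol\lambda$ has odd size and carries a staircase. Characters of $\mathrm{GL}_n(Q)$ are labelled in the same way, using $x\mapsto x^Q$.

An *$\ell$-label* is a label supported on elements of $\ell$-power order. The characters with $\ell$-labels make up the unipotent blocks.

We call a character of $G_n$ *elementary* if it has an $\ell$-label supported on orbits of size 1. If the partitions on these orbits are $\lambda^1,\dots,\lambda^r$, we write it as $\chi(\lambda^1,\dots,\lambda^r)$. We allow some $\lambda^i$ to be empty. The number of orbits available is $(q+1)_\ell$, the $\ell$-part of $q+1$.

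### 2.4 Brauer characters

**Theorem 2.3** ([G]; see also [De, §4.1]). *The irreducible Brauer characters in the unipotent blocks of $G_n$ can be labelled $\varphi_\mu$, for $\mu\vdash n$, so that*
$$\bar\chi_\lambda=\varphi_\lambda+\sum_{\mu\,\triangleright\,\lambda}d_{\lambda\mu}\varphi_\mu .$$

For $w\in\mathfrak S_n$, let $R_w(\theta)$ be the Deligne–Lusztig characters of the corresponding maximal torus. Let $\sigma(w)$ be the cycle type of $ww_0$, where $w_0$ is the longest element. By [LS] there are signs $\varepsilon_\lambda$ with
$$\langle R_w(1),\chi_\lambda\rangle=\varepsilon_\lambda\langle s_\lambda,p_{\sigma(w)}\rangle .$$
Define a linear map $\operatorname{ch}$ on the span of the $\varphi_\mu$ by $\operatorname{ch}\bar\chi_\lambda=\varepsilon_\lambda s_\lambda$. Theorem 2.3 gives $\operatorname{lead}(\operatorname{ch}\varphi_\mu)=\mu$.

The sum $\Pi_w=\sum_\theta R_w(\theta)$ is a virtual projective character. Only the term $\theta=1$ involves unipotent characters, so
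$$\langle \Pi_w,\varphi\rangle=\langle\operatorname{ch}\varphi,p_{\sigma(w)}\rangle\tag{2}$$
for every $\varphi$ in the span of the $\varphi_\mu$. We need the following theorem of Bonnafé and Rouquier, in the form used by Dudas.

**Theorem 2.4** ([BR, §8]; see also [D]). *Suppose $\varphi$ is an irreducible Brauer character of $G_n$, and $\langle\Pi_v,\varphi\rangle=0$ for all $v<w$ in the Bruhat order. Then $\operatorname{sgn}(w)\langle\Pi_w,\varphi\rangle\ge0$.*

If $\theta$ has $\ell$-power order, then $R_w(\theta)$ and $R_w(1)$ agree on $\ell$-regular elements. So if an $\ell$-label $\boldsymbol\lambda$ has partitions $\lambda^i$ on orbits of sizes $d_i$, the expansion of $\chi_{\boldsymbol\lambda}$ in Deligne–Lusztig characters [LS] gives
$$\operatorname{ch}\bar\chi_{\boldsymbol\lambda}=\pm\prod_i p_{d_i}\circ s_{\lambda^i}.\tag{3}$$
The next lemma plays the role of the regularisation theorem in [F].

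**Lemma 2.5.** *With this notation, let $\mu$ be the union of $d_i$ copies of $\lambda^i$ for each $i$. Then $\varphi_\mu$ occurs exactly once in $\bar\chi_{\boldsymbol\lambda}$, and every other constituent $\varphi_\nu$ has $\nu\triangleright\mu$.*

*Proof.* Up to sign, the image of (3) under $\omega$ is the monomial symmetric function $m_{\mu'}$ plus a combination of $m_\xi$ with $\xi\triangleleft\mu'$. So (3) is $\pm s_\mu$ plus a combination of $s_\nu$ with $\nu\triangleright\mu$. Now apply Theorem 2.3. ∎

### 2.5 Branching rules

Write ${\downarrow}_m$ for Harish-Chandra restriction from $G_n$ to $\mathrm{GL}_m(q^2)\times G_{n-2m}$. It is exact and preserves unipotent blocks. For $\mathrm{GL}_m(q^2)$ we denote the unipotent characters by $\xi_\alpha$, and set $\operatorname{ch}\bar\xi_\alpha=s_\alpha$.

By (2) and transitivity of Deligne–Lusztig induction, the sum of the maps ${\downarrow}_m$ corresponds to the adjoint of $g\otimes h\mapsto(p_2\circ g)h$. This adjoint is the ring homomorphism
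$$p_{2i}\mapsto2p_i\otimes1+1\otimes p_{2i},\qquad p_{2i-1}\mapsto1\otimes p_{2i-1}.$$
By Littlewood's formula it sends $s_\lambda$ to $\sum_\nu\pm s_{\lambda^{(0)}/\nu^{(0)}}s_{\lambda^{(1)}/\nu^{(1)}}\otimes s_\nu$. Here $\nu$ runs over the partitions obtained from $\lambda$ by removing dominoes, and the superscripts denote 2-quotients. The same calculation applies to ordinary characters, one orbit at a time. This gives the following standard facts.

**Proposition 2.6.**

1. *The Brauer character $\varphi_\mu$ is cuspidal if and only if $\operatorname{ch}\varphi_\mu\in\Gamma$.*
2. *Each irreducible constituent of $\chi(\lambda^1,\dots,\lambda^r){\downarrow}_m$ has second factor $\chi(\nu^1,\dots,\nu^r)$, where $\nu^i$ is obtained from $\lambda^i$ by removing dominoes.*
3. *Suppose $\lambda^i$ has 2-core $\delta_{t_i}$, and $m$ is the sum of the 2-weights of the $\lambda^i$. Then*
$$\bar\chi(\lambda^1,\dots,\lambda^r){\downarrow}_m=\psi\boxtimes\bar\chi(\delta_{t_1},\dots,\delta_{t_r}),$$
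*where $\operatorname{ch}\psi$ is the product of the Schur functions of all components of the 2-quotients of the $\lambda^i$.*

## 3 Carter partitions and the main theorem

A partition is *$\ell$-Carter* if any two hook lengths in the same column have the same $\ell$-adic valuation.

**Theorem 3.1** ([JM]; for (2) see also [KT, §5]).

1. *If $\alpha\vdash m$ is $\ell$-regular, the Specht module $S^\alpha$ for $k\mathfrak S_m$ is irreducible if and only if $\alpha$ is $\ell$-Carter.*
2. *Suppose $Q\equiv1\pmod\ell$, with $Q\equiv 1\pmod 4$ if $\ell=2$. A character of $\mathrm{GL}_m(Q)$ with an $\ell$-label is irreducible modulo $\ell$ if and only if the orbits in its support have distinct sizes and all carry $\ell$-Carter partitions.*

Part (1) goes back to James and Murphy.

Call a list of partitions $(\lambda^1,\dots,\lambda^r)$ *admissible* if it is empty or can be reordered as
$$(\delta_{t_1}+2\alpha,\ \delta_{t_2},\ \dots,\ \delta_{t_r}),\qquad t_1\ge t_2\ge\dots\ge t_r\ge0,$$
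where $\alpha$ is an $\ell$-Carter partition with $\operatorname{len}(\alpha)\le t_1-t_2+1$. We take $t_2=0$ if $r=1$.

**Theorem 3.2.** *Suppose $\ell\mid q+1$, and either $\ell=2$ or $(q+1)_\ell\ge n$. Let $\boldsymbol\lambda$ be a label for $G_n$. For each orbit $Y$ of elements of order prime to $\ell$, let $X_1,\dots,X_r$ be the orbits in the support of $\boldsymbol\lambda$ whose elements have their $\ell'$-parts in $Y$. Then $\bar\chi_{\boldsymbol\lambda}$ is irreducible if and only if, for every $Y$, one of the following holds.*

1. *$|Y|$ is even, the sizes $|X_i|$ are distinct, and every $\boldsymbol\lambda(X_i)$ is $\ell$-Carter.*
2. *$|Y|$ is odd, $|X_i|=|Y|$ for every $i$, and $(\boldsymbol\lambda(X_1),\dots,\boldsymbol\lambda(X_r))$ is admissible.*

Each ratio $|X_i|/|Y|$ is a power of $\ell$, and any list of staircases is admissible. So we obtain the following.

**Corollary 3.3.** *If $q$ is odd, every cuspidal irreducible character of $\mathrm{GU}_n(q)$ is irreducible modulo 2.*

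**Example.** Take $\mathrm{GU}_4(3)$ and $\ell=2$. The admissible lists of non-empty partitions of total size 4 are
$$((4)),\qquad((3),(1)),\qquad((2,1),(1)),\qquad((1),(1),(1),(1)).$$
So the characters in the unipotent block which remain irreducible have degrees 1, 20, 120 and 280.

To prove Theorem 3.2 we may assume that $\boldsymbol\lambda$ is an $\ell$-label. Indeed, the $\ell'$-part of the semisimple element attached to $\boldsymbol\lambda$ has centraliser $\prod_YH_Y$. Here $H_Y$ is a group $\mathrm{GL}_m(q^{|Y|})$ if $|Y|$ is even, and $\mathrm{GU}_m(q^{|Y|})$ if $|Y|$ is odd. The Morita equivalence of [BR] takes $\chi_{\boldsymbol\lambda}$ to a product of characters of the groups $H_Y$ with $\ell$-labels, and preserves decomposition numbers. The factor for $Y$ has the partitions $\boldsymbol\lambda(X_i)$ on orbits of sizes $|X_i|/|Y|$. Theorem 3.1(2) deals with the linear factors, and the unitary factors inherit the hypothesis on $\ell$.

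It therefore suffices to prove the next two results. The second needs no condition on the size of $(q+1)_\ell$.

**Proposition 3.4.** *Suppose $\ell=2$ or $(q+1)_\ell\geq n$. If $\chi$ has an $\ell$-label and is not elementary, then $\bar\chi$ is reducible.*

**Theorem 3.5.** *For any prime $\ell$ dividing $q+1$, an elementary character $\chi(\lambda^1,\dots,\lambda^r)$ is irreducible modulo $\ell$ if and only if $(\lambda^1,\dots,\lambda^r)$ is admissible.*

## 4 Degrees and non-elementary characters

*Proof of Proposition 3.4.* Let $\chi$ have non-empty partitions $\lambda^i$ on orbits of sizes $d_i$. Each $d_i$ is a power of $\ell$, and some $d_i>1$.

**Case 1: $\ell=2$.** Some $d_i$ is even, so the centraliser of the semisimple element attached to $\chi$ lies in a Levi subgroup $M=\mathrm{GL}_m(q^2)\times G_{n-2m}$ with $m>0$. Hence $\chi$ is Harish-Chandra induced from a character $\eta$ in a unipotent block of $M$. If $\bar\chi$ is irreducible, then so is $\bar\eta$.

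The relative Weyl group of $M$ has order 2. It fixes every unipotent character of $M$, and so fixes $\bar\eta$, which is a linear combination of their reductions. By the Mackey formula, the module induced from $\bar\eta$ has an endomorphism algebra of dimension at least 2. So it is not simple.

**Case 2: $\ell$ is odd and $(q+1)_\ell\ge n$.** Since $\sum_id_i\le n$, there is an elementary character $\chi'$ whose list consists of $d_i$ copies of $\lambda^i$ for each $i$. By Lemma 2.5, $\bar\chi$ and $\bar\chi'$ have a common constituent. So it suffices to show that $\chi(1)>\chi'(1)$.

By (1), the ratio $\chi(1)/\chi'(1)$ is the product, over those $i$ with $d=d_i\ge3$, of
$$\prod_{h\text{ odd}}\frac{(1+q^{-h})^d}{1+q^{-dh}}\ \prod_{h\text{ even}}\frac{(1-q^{-h})^d}{1-q^{-dh}},$$
where $h$ runs over the hook lengths of $\lambda^i$. Each odd factor exceeds 1, and $h=1$ occurs. Each even factor is at least $(1-q^{-2})^d$, and there are at most $|\lambda^i|-1\le(q-2)/3$ of them. So the displayed expression is at least
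$$\frac{\big((1+\frac1q)(1-\frac1{3q})\big)^d}{1+q^{-d}}\ \ge\ \frac{(1+\frac1{2q})^d}{1+q^{-d}}\ >\ 1.\qquad∎$$

## 5 Cuspidal constituents

Lemma 2.5 bounds the numbers $c_j(\nu)$ from above when $\varphi_\nu$ is a constituent of an elementary character. In this section we bound them from below when $\varphi_\nu$ is cuspidal.

Fix $j\ge0$. For a partition $\sigma$, put
$$a_j(\sigma)=\sum_{\sigma_i\text{ odd}}\min(\sigma_i,2j).$$
For $0\ne f\in\mathrm{Sym}$, let $a_j(f)$ be the least value of $a_j(\sigma)$ such that $p_\sigma$ occurs in $f$. This is the lowest degree of $f$ in a grading of the polynomial ring $\mathrm{Sym}$, so $a_j(fg)=a_j(f)+a_j(g)$.

Subtracting $2j$ from the parts of $\tau_t$ and discarding negative entries gives $\tau_{t-j}$. Deleting the first $j$ columns of $\delta_t$ gives $\delta_{t-j}$. Since $|\tau_t|=|\delta_t|$ for all $t$, we get
$$a_j(\tau_t)=c_j(\delta_t).\tag{4}$$

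### 5.1 Virtual projective characters and the Bruhat order

The permutations in the next proof are the stair forms of [GKP]. The lemma is closely related to the description in [AHN] of the order on elliptic classes, but we need to allow $v$ to have cycles of even length.

**Lemma 5.1.** *Suppose $\sigma\vdash n$ has only odd parts. There is $u\in\mathfrak S_n$ of cycle type $\sigma$ such that, whenever $v\ge u$ in the Bruhat order, the cycle type $\pi$ of $v$ satisfies $a_j(\pi)\le a_j(\sigma)$.*

*Proof.* Cut the sequence $1,n,2,n-1,3,\dots$ into consecutive blocks of lengths $\sigma_1,\sigma_2,\dots$, and let $u$ have these blocks as its cycles.

Let $r$ be the number of parts of $\sigma$ greater than $2j$, and put $N=\sigma_1+\dots+\sigma_r$. Then $a_j(\sigma)=2jr+n-N$. The first $N$ terms of the sequence form the disjoint union of
$$A=\{1,\dots,\lceil N/2\rceil\}\quad\text{and}\quad B=\{n-\lfloor N/2\rfloor+1,\dots,n\}.$$

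For a permutation $v$, form a directed graph on $A\cup B$ with an arrow $x\to v(x)$ whenever one of $x,v(x)$ lies in $A$ and the other in $B$. The number of arrows is
$$|v(A)\cap B|+|v^{-1}(A)\cap B|.$$
By the rank criterion for the Bruhat order, both terms are weakly increasing in $v$. For $u$ there are $N-r$ arrows, so for $v\ge u$ there are at least $N-r$.

Each component of the graph is either a path (possibly a single vertex) or a whole cycle of $v$ of even length. The number of paths is $N$ minus the number of arrows, so is at most $r$. Hence at most $r$ odd-length cycles of $v$ meet $A\cup B$. These contribute at most $2jr$ to $a_j(\pi)$, and the remaining odd-length cycles contribute at most $n-N$. ∎

The use of Theorem 2.4 in the next proof follows [DM1, §5] and [D].

**Proposition 5.2.** *Suppose $\chi$ lies in a unipotent block of $G_n$, and $\varphi$ is a cuspidal constituent of $\bar\chi$. Then $a_j(\operatorname{ch}\varphi)\ge a_j(\operatorname{ch}\bar\chi)$.*

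*Proof.* Suppose $p_\sigma$ occurs in $\operatorname{ch}\varphi$. By Proposition 2.6(1), $\sigma$ has only odd parts. Take $u$ as in Lemma 5.1. Then $\langle\Pi_{uw_0},\varphi\rangle\ne0$ by (2).

Choose $w\le uw_0$ minimal such that $\Pi_w$ has non-zero pairing with some irreducible constituent of $\bar\chi$. By Theorem 2.4, all non-zero pairings of $\Pi_w$ with constituents of $\bar\chi$ have the same sign. So $\langle\Pi_w,\bar\chi\rangle\ne0$, which means that $p_{\sigma(w)}$ occurs in $\operatorname{ch}\bar\chi$.

Multiplication by $w_0$ reverses the Bruhat order, so $ww_0\ge u$. Lemma 5.1 now gives
$$a_j(\operatorname{ch}\bar\chi)\le a_j(\sigma(w))\le a_j(\sigma).\qquad∎$$

### 5.2 Two inequalities for symmetric functions

We use a familiar consequence of the Murnaghan–Nakayama rule.

$(*)$ *If $p_\sigma$ occurs in $s_\nu$, then $\sigma$ is dominated by the partition $h(\nu)$ of diagonal hook lengths of $\nu$.*

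To see this, remove the rim hooks of lengths $\sigma_1,\dots,\sigma_r$ last. They make up a subpartition of $\nu$ with at most $r$ diagonal nodes, which therefore lies inside the first $r$ diagonal hooks of $\nu$.

**Lemma 5.3.** *If $\lambda$ has 2-core $\delta_t$, then $a_j(s_\lambda)\ge c_j(\delta_t)$.*

*Proof.* Suppose $p_\pi$ occurs in $s_\lambda$, and let $\sigma$ consist of the odd parts of $\pi$. Removing the even rim hooks first, we see that $p_\sigma$ occurs in $s_\nu$ for some $\nu$ with 2-core $\delta_t$. In particular $\nu\supseteq\delta_t$. By $(*)$, for every $r\ge0$,
$$\sum_{i>r}\sigma_i\ \ge\ \sum_{i>r}h(\nu)_i\ \ge\ \sum_{i>r}(\tau_t)_i .$$
Now $a_j(\pi)=\min_r\big(2jr+\sum_{i>r}\sigma_i\big)$, and the corresponding formula holds for $\tau_t$. So $a_j(\pi)\ge a_j(\tau_t)$, and (4) gives the result. ∎

**Proposition 5.4.** *Suppose $0\ne f\in\Gamma$ is homogeneous. Then $c_j(\operatorname{lead}(f))\ge a_j(f)$.*

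*Proof.* Put $z_t=s_{\delta_t}$, so that $z_t=1$ for $t\le0$. For $t\geq1$, all hook lengths of $\delta_t$ are odd and the largest is $2t-1$. Removing the unique rim hook of that length leaves $\delta_{t-2}$. So the Murnaghan–Nakayama rule gives
$$z_t=\pm\frac{p_{2t-1}z_{t-2}}{2t-1}+(\text{a polynomial in }p_1,p_3,\dots,p_{2t-3}).$$
By induction, $p_{\tau_t}$ occurs in $z_t$, and $p_{2t-1}$ is a Laurent polynomial in $z_1,\dots,z_t$. Clearing denominators, we can write
$$fZ_0=b_1Z_1+\dots+b_sZ_s,\tag{5}$$
where $Z_0,\dots,Z_s$ are monomials in the $z_t$, the monomials $Z_1,\dots,Z_s$ are distinct and of equal degree, and each $b_i\ne0$.

For a monomial $Z=z_{t_1}z_{t_2}\cdots$, put
$$\delta(Z)=\delta_{t_1}\sqcup\delta_{t_2}\sqcup\cdots,\qquad\tau(Z)=\tau_{t_1}\sqcup\tau_{t_2}\sqcup\cdots.$$
Either partition determines $Z$: its largest part determines the largest $t_i$, and we continue inductively. We now read (5) in two bases.

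First use power sums. Order the $p_\sigma$ of a given degree by increasing $a_j(\sigma)$, breaking ties by decreasing lexicographic order. This order is compatible with multiplication. By Lemma 5.3, (4) and $(*)$, the first term of $z_t$ is a multiple of $p_{\tau_t}$. So the first term of $Z$ is a multiple of $p_{\tau(Z)}$, and $a_j(Z)=c_j(\delta(Z))$. The first terms of $Z_1,\dots,Z_s$ are distinct, so the earliest of them does not cancel in (5). Hence
$$a_j(f)+c_j(\delta(Z_0))=\min_{1\le i\le s}c_j(\delta(Z_i)).$$

Now use Schur functions. We have $\operatorname{lead}(Z)=\delta(Z)$, and these partitions are distinct for $Z_1,\dots,Z_s$. So $\operatorname{lead}(f)\sqcup\delta(Z_0)=\delta(Z_i)$ for some $i\ge1$, and therefore
$$c_j(\operatorname{lead}(f))+c_j(\delta(Z_0))=c_j(\delta(Z_i)).$$
Comparing the last two displays proves the proposition. ∎

### 5.3 Irreducibility of cuspidal characters

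**Theorem 5.5.** *Suppose $\chi=\chi(\lambda^1,\dots,\lambda^r)$ is elementary, and $\lambda^i$ has 2-core $\delta_{t_i}$. Put*
$$\mu=\lambda^1\sqcup\dots\sqcup\lambda^r,\qquad\kappa=\delta_{t_1}\sqcup\dots\sqcup\delta_{t_r}.$$
*If $\varphi_\nu$ is a cuspidal constituent of $\bar\chi$, then*
$$c_j(\kappa)\le c_j(\nu)\le c_j(\mu)\qquad\text{for all }j\ge0.$$

*Proof.* The upper bound follows from Lemma 2.5. For the lower bound, apply in turn Proposition 5.4, Proposition 5.2, formula (3) and Lemma 5.3:
$$c_j(\nu)\ge a_j(\operatorname{ch}\varphi_\nu)\ge a_j(\operatorname{ch}\bar\chi)=\sum_ia_j(s_{\lambda^i})\ge c_j(\kappa).\qquad∎$$

**Corollary 5.6.** *The reduction of $\chi(\delta_{t_1},\dots,\delta_{t_r})$ is irreducible.*

*Proof.* This character is cuspidal, so all its modular constituents are cuspidal. Here $\mu=\kappa$, so Theorem 5.5 shows that every constituent is $\varphi_\kappa$. By Lemma 2.5 it occurs once. ∎

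**Example.** Suppose $(q+1)_\ell\ge3$, and take $\chi=\chi((2,1),(1),(1))$. Lemma 2.5 and Lemma 2.2 allow the constituents $\varphi_{(2,1^3)}$ and $\varphi_{(2^2,1)}$. But
$$\operatorname{ch}\bar\chi=\pm\tfrac13(p_1^5-p_3p_1^2)$$
has $a_1=4$. So the label of a constituent has at least four rows, which rules out $(2^2,1)$.

## 6 Proof of the main theorem

### 6.1 Admissible lists

**Lemma 6.1.** *Suppose $\chi=\chi(\delta_{t_1}+2\beta,\delta_{t_2},\dots,\delta_{t_r})$, where $t_1\ge\dots\ge t_r\geq0$ and $1\le\operatorname{len}(\beta)\le t_1-t_2+1$. Then $\bar\chi$ has no cuspidal constituent.*

*Proof.* Suppose $\varphi_\nu$ is a cuspidal constituent, and define $\mu,\kappa$ as in Theorem 5.5. Put $b=\operatorname{len}(\beta)$ and $j=t_1-b+1$, so that $j\ge t_2$.

The nodes added to $\delta_{t_1}$ all lie to the right of column $j$. So $c_j(\kappa)=c_j(\mu)$, and Theorem 5.5 gives $c_j(\nu)=c_j(\mu)$. The upper bound for $c_{j+1}(\nu)$ then gives
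$$\nu'_{j+1}\le\mu'_{j+1}=b.$$
By Proposition 2.6(1) and Lemma 2.2, the columns of $\nu$ have distinct lengths. Hence $\nu_1\le j+b=t_1+1$. But $\nu\trianglerighteq\mu$ gives $\nu_1\ge\mu_1\ge t_1+2$, a contradiction. ∎

*Proof of the "if" part of Theorem 3.5.* Let $\chi=\chi(\delta_{t_1}+2\alpha,\delta_{t_2},\dots,\delta_{t_r})$ have an admissible list, and put $m=|\alpha|$.

Take an irreducible constituent $\varphi$ of $\bar\chi$, and let $m'$ be maximal such that $\varphi{\downarrow}_{m'}\ne0$. Let $\varphi'$ be the second factor of an irreducible constituent of $\varphi{\downarrow}_{m'}$. By maximality of $m'$ and transitivity of restriction, $\varphi'$ is cuspidal.

By Proposition 2.6(2) and Lemma 2.1(1), $\varphi'$ is a constituent of
$$\bar\chi(\delta_{t_1}+2\beta,\delta_{t_2},\dots,\delta_{t_r})$$
for some $\beta\subseteq\alpha$ with $|\beta|=m-m'$. Lemma 6.1 forces $\beta=\varnothing$. So every constituent of $\bar\chi$ has non-zero image under ${\downarrow}_m$.

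By Proposition 2.6(3),
$$\bar\chi{\downarrow}_m=\bar\xi_\alpha\boxtimes\bar\chi(\delta_{t_1},\dots,\delta_{t_r}).$$
This is irreducible by Theorem 3.1(2) and Corollary 5.6. Since ${\downarrow}_m$ is exact, $\bar\chi$ is irreducible. ∎

### 6.2 Some decomposition numbers

For the converse we compute the multiplicities of the constituents in one Harish-Chandra series. Fix $\rho=\bar\chi(\delta_{t_1},\dots,\delta_{t_r})$. By Corollary 5.6 this is a cuspidal simple module, for $G_{n_0}$ say.

Take $m\ge1$ and $n=n_0+2m$. Let $L=\mathrm{GL}_1(q^2)^m\times G_{n_0}$ and $V=k\boxtimes\rho$, and let $R(V)$ be the Harish-Chandra induced module for $G_n$. Write $\mathcal S$ for the set of simple quotients of $R(V)$. We use three known facts.

* The functor $\operatorname{Hom}(R(V),-)$ gives a bijection from $\mathcal S$ to the simple modules of $\mathcal H=\operatorname{End}(R(V))$ [GHM, §2].
* The algebra $\mathcal H$ is an Iwahori–Hecke algebra of type $B_m$. Since $\ell\mid q+1$, its quadratic relations are $(T_0+1)^2=0$ and $T_i^2=1$ for $i\ge1$ [GHJ, Theorem 3.2]. The subalgebra $k\mathfrak S_m$ generated by $T_1,\dots,T_{m-1}$ is the endomorphism algebra arising from $\mathrm{GL}_m(q^2)$.
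* The unipotent simple modules $E^\gamma$ of $\mathrm{GL}_m(q^2)$ are indexed by $\gamma\vdash m$. The fixed points of a Borel subgroup on $E^\gamma$ form the simple $k\mathfrak S_m$-module $D^\gamma$ if $\gamma$ is $\ell$-regular, and are zero otherwise. For $\ell$-regular $\gamma$ we have $[\bar\xi_\alpha:E^\gamma]=[S^\alpha:D^\gamma]$ [DJ].

**Proposition 6.2.** *The elements of $\mathcal S$ can be labelled $\psi^\gamma$, for $\ell$-regular $\gamma\vdash m$, with the following property. Suppose $\lambda^i$ has 2-core $\delta_{t_i}$ for each $i$, and the 2-weights of the $\lambda^i$ sum to $m$. Let $I$ be the $k\mathfrak S_m$-module induced from the outer product of the Specht modules of all components of their 2-quotients. Then*
$$[\bar\chi(\lambda^1,\dots,\lambda^r):\psi^\gamma]=[I:D^\gamma].$$

*Proof.* The $\mathfrak S_m$-conjugates of $T_0+1$ commute and square to zero. So they generate a nilpotent ideal of $\mathcal H$ with complement $k\mathfrak S_m$. We can therefore label $\mathcal S$ so that $\operatorname{Hom}(R(V),\psi^\gamma)\cong D^\gamma$ as a $k\mathfrak S_m$-module.

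Since $V$ is cuspidal, the Mackey formula shows that the Harish-Chandra restriction of $R(V)$ to $L$ is semisimple. The same is then true for $\psi^\gamma$. So the functor which restricts to $L$ and then applies $\operatorname{Hom}_L(V,-)$ is exact on the subquotients of $\psi^\gamma{\downarrow}_m$. It takes $\psi^\gamma{\downarrow}_m$ to $D^\gamma$, and takes $E^\beta\boxtimes\rho$ to $D^\beta$ for $\ell$-regular $\beta$. Hence, for such $\beta$, the multiplicity $[\psi^\gamma{\downarrow}_m:E^\beta\boxtimes\rho]$ is 1 if $\beta=\gamma$ and 0 otherwise.

Now let $\chi=\chi(\lambda^1,\dots,\lambda^r)$. By Proposition 2.6(3), the Harish-Chandra restriction of $\bar\chi$ to $L$ is a multiple of $V$. So a constituent $\varphi$ of $\bar\chi$ outside $\mathcal S$ restricts to zero on $L$, and $\varphi{\downarrow}_m$ contains no $E^\beta\boxtimes\rho$ with $\beta$ $\ell$-regular. Therefore
$$[\bar\chi:\psi^\gamma]=[\bar\chi{\downarrow}_m:E^\gamma\boxtimes\rho]=[I:D^\gamma],$$
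where the last equality follows from Proposition 2.6(3) and the Littlewood–Richardson rule. ∎

*Proof of the "only if" part of Theorem 3.5.* Suppose $\chi=\chi(\lambda^1,\dots,\lambda^r)$ has irreducible reduction. Define $t_i$, $\mu$ and $\kappa$ as in Theorem 5.5, so that $\bar\chi=\varphi_\mu$. Let $m$ be the total 2-weight. If $m=0$ the list is admissible, so assume $m\ge1$.

By Proposition 6.2, the module $I$ is simple, say $I\cong D^\gamma$, and $\bar\chi=\psi^\gamma$. A product of two non-constant Schur functions has at least two Schur constituents. So exactly one component of the 2-quotients is non-empty. Call it $\alpha$, and renumber so that it belongs to $\lambda^1$. Then $S^\alpha\cong D^\gamma$, so $\alpha\trianglelefteq\gamma$. Also $\lambda^i=\delta_{t_i}$ for $i\ge2$.

We construct a second character containing $\psi^\gamma$. List the parts of $\kappa$ in decreasing order, remembering which staircase each came from, and assign the trailing zeros to the first staircase. Add $2\gamma_s$ to the $s$th part for each $s$. This produces partitions $\nu^i=\delta_{t_i}+2\gamma^i$ with
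$$\gamma^1\sqcup\dots\sqcup\gamma^r=\gamma,\qquad\nu^1\sqcup\dots\sqcup\nu^r=\kappa+2\gamma .$$

By Lemma 2.1(1), the components of the 2-quotients of the $\nu^i$ have union $\gamma$. So $s_\gamma$ occurs in the product of their Schur functions, and Proposition 6.2 shows that $\varphi_\mu=\psi^\gamma$ occurs in $\bar\chi(\nu^1,\dots,\nu^r)$. Lemma 2.5 gives $\kappa+2\gamma\trianglelefteq\mu$.

Put $\pi=\delta_{t_2}\sqcup\dots\sqcup\delta_{t_r}$. By Lemma 2.1(2,3),
$$\mu=\lambda^1\sqcup\pi\ \trianglelefteq\ (\delta_{t_1}+2\alpha)\sqcup\pi\ \trianglelefteq\ \kappa+2\alpha\ \trianglelefteq\ \kappa+2\gamma\ \trianglelefteq\ \mu .$$
So all four inequalities are equalities.

The first gives $\lambda^1=\delta_{t_1}+2\alpha$, and then $\operatorname{len}(\alpha)\le t_1+1$ by Lemma 2.1(1). The second gives $\operatorname{len}(\alpha)\le t_1-t_i+1$ for every $i\ge2$, by Lemma 2.1(3); in particular $t_1\ge t_i$. The third gives $\alpha=\gamma$. So $\alpha$ is $\ell$-regular and $S^\alpha$ is simple, and Theorem 3.1(1) shows that $\alpha$ is $\ell$-Carter. Thus the list is admissible. ∎

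Theorem 3.5 is now proved, and with it Theorem 3.2.

### 6.3 The special unitary group

The group $C=\{x:x^{q+1}=1\}$ acts on labels by translation. This corresponds to multiplication by the linear characters of $G_n/\mathrm{SU}_n(q)$.

Given $\boldsymbol\lambda$, define a label $\boldsymbol\mu$ supported on $\ell'$-elements by $\boldsymbol\mu(y)=\bigsqcup_x\boldsymbol\lambda(xy)$, where $x$ runs over the $\ell$-elements. Lemma 2.5 also holds for general linear groups [DJ], so we can apply it to each factor $H_Y$ in Section 3. It shows that $\bar\chi_{\boldsymbol\lambda}$ contains an irreducible Brauer character $\varphi_{\boldsymbol\mu}$ exactly once, and that every constituent $\varphi_{\boldsymbol\nu}$ satisfies $\boldsymbol\nu(y)\trianglerighteq\boldsymbol\mu(y)$ for all $y$.

By Clifford theory, the restriction of $\chi_{\boldsymbol\lambda}$ to $\mathrm{SU}_n(q)$ has $|\operatorname{Stab}_C(\boldsymbol\lambda)|$ irreducible constituents. Let $g$ be the greatest common divisor of $q+1$ and all column lengths of all the $\boldsymbol\mu(y)$. By Denoncin's unitary analogue [De, §4] of the branching theorem in [KT], the restriction of $\varphi_{\boldsymbol\mu}$ has $g_\ell\,|\operatorname{Stab}_{C_{\ell'}}(\boldsymbol\mu)|$ irreducible constituents.

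**Corollary 6.3.** *Under the hypotheses of Theorem 3.2, the irreducible constituents of the restriction of $\chi_{\boldsymbol\lambda}$ to $\mathrm{SU}_n(q)$ are irreducible modulo $\ell$ if and only if $\boldsymbol\lambda$ satisfies the conditions of that theorem and*
$$|\operatorname{Stab}_C(\boldsymbol\lambda)|=g_\ell\,|\operatorname{Stab}_{C_{\ell'}}(\boldsymbol\mu)|.$$

*Proof.* Suppose these constituents remain irreducible. They are conjugate under $G_n$, and $G_n/\mathrm{SU}_n(q)$ is cyclic. So every constituent of $\bar\chi_{\boldsymbol\lambda}$ is the product of $\varphi_{\boldsymbol\mu}$ with a linear character, and its label is a translate of $\boldsymbol\mu$.

Translation has finite order, so a translate which dominates $\boldsymbol\mu$ at every $y$ equals $\boldsymbol\mu$. Hence $\bar\chi_{\boldsymbol\lambda}=\varphi_{\boldsymbol\mu}$, and the two restrictions have the same number of constituents. The converse follows by counting constituents. ∎

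## 7 Future directions

Our results are complete for $\ell=2$, but they leave two questions for odd primes.

First suppose $\ell\mid q+1$ and $(q+1)_\ell<n$. Theorem 3.5 still applies, but the character $\chi'$ used in Section 4 need not exist. An example is given by the characters of $\mathrm{GU}_6(2)$ whose 3-modular reduction corresponds to $\pm p_3p_1^3$. Our arguments do not decide whether these are irreducible, and we do not claim that Proposition 3.4 holds without its hypothesis.

Second, suppose $-q$ has odd order $e\ge3$ modulo $\ell$. The non-unipotent characters in unipotent blocks then involve factors $p_e\circ s_\lambda$. The two bounds of Section 5 no longer meet, and cuspidal characters can be reducible, as happens already for $\mathrm{GU}_3(q)$ when $e=3$. It would be interesting to know whether the block decomposition closes the gap for those which are irreducible.

## 8 Index of notation

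| Notation | Meaning | Section |
|---|---|---|
| $c_j(\lambda)$ | number of nodes in the first $j$ columns of $\lambda$ | 2.1 |
| $\delta_t,\ \tau_t$ | a staircase and its diagonal hook lengths | 2.1 |
| $\operatorname{quo}(\lambda)$ | union of the components of the 2-quotient | 2.1 |
| $\Gamma$ | ring generated by the odd power sums | 2.2 |
| $\operatorname{lead}(f)$ | leading partition of $f$ | 2.2 |
| $\chi(\lambda^1,\dots,\lambda^r)$ | elementary character | 2.3 |
| $\varphi_\mu$ | irreducible Brauer character in a unipotent block | 2.4 |
| $\operatorname{ch}$ | map from Brauer characters to symmetric functions | 2.4 |
| $\Pi_w$ | virtual projective Deligne–Lusztig character | 2.4 |
| ${\downarrow}_m$ | Harish-Chandra restriction to $\mathrm{GL}_m(q^2)\times G_{n-2m}$ | 2.5 |
| $a_j$ | sum of the odd parts, each truncated at $2j$ | 5 |
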